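\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathscr{H}}
\renewcommand{\Re}{\mathop{\rm Re}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The Vakhitov--Kolokolov and energy vanishing conditions
for spinor solitary waves\\ via the first moment of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berkolaiko, Comech, and Sukhtayev showed that the Jordan blocks at the origin
of a nonlinear Dirac equation linearized at a solitary wave grow exactly when
$dQ/d\omega=0$ or $E=0$, where $Q$ and $E$ are the charge and the energy of
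the wave. We give a shorter proof. The generalized eigenvectors associated
with translations are symplectic gradients of the first moments of the energy
density, and this one identity replaces the conservation laws and the virial
identities. The rotation modes are dealt with by linear algebra. As a
supplement, we prove that in $n$ spatial dimensions a pair of real eigenvalues
leaves the origin whenever $E^n\,dQ/d\omega$ changes sign.
\end{abstract}

\section{Introduction}

Classical self-interacting spinor fields, such as those of the Thirring,
Soler, and Gross--Neveu models \cite{Thi58,Sol70,GN74}, have solitary waves
$\phi_\omega(x)e^{-i\omega t}$. The energy in these models is unbounded from
below, so the stability theory of \cite{VK73,GSS90} does not apply directly.
One can still ask at which frequencies eigenvalues of the linearization reach
the origin, where they may turn into a real pair.

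Berkolaiko, Comech, and Sukhtayev \cite{BCS15} found that this happens when
\[
\frac{d}{d\omega}Q(\phi_\omega)=0
\qquad\mbox{or}\qquad
E(\phi_\omega)=0.
\]
The first condition, that of Vakhitov and Kolokolov, lengthens the Jordan chain
of the phase mode. The second lengthens the chains of the translation modes.
The later papers known to us \cite{BC16,CBC17,JKC26} quote this result from
\cite{BCS15}.

The work lies in evaluating the symplectic products of the eigenvectors with
the generalized eigenvectors. In \cite{BCS15} these are expanded into separate
integrals. Local conservation of charge shows that the total current vanishes.
Local conservation of the energy-momentum tensor gives a tensor virial
identity, which expresses the kinetic integrals through the Lagrangian. The
energy appears when the Lagrangian is recombined with the charge. In three
dimensions, further products with the rotation modes have to be checked. The
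closest earlier argument is due to Comech \cite{Com11}, who treated the Soler
model with spherically symmetric densities and found the diagonal products from
Pohozhaev identities, rescaling one coordinate at a time.

In the present paper none of these integrals is evaluated. Here is the idea.
The symplectic product of the $j$th generalized eigenvector with \emph{any}
vector $v$ is half the derivative, in the direction $v$, of the moment
$\int x^j\sH\,dx$ of the energy density. This takes one integration by parts
(Lemma~\ref{lemma-moment}). A change of phase does not alter the moment, and a
shift of the wave by $a$ adds $a^jE$ to it. This gives all the products with
the phase and translation modes. The products with the rotation modes are not
needed, since they can be cancelled by adding a rotation mode to the
generalized eigenvector.

The mechanics behind this is classical: the first moment of the energy
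generates the Lorentz boosts, and its Poisson bracket with the momentum is the
energy \cite{Pry48,Dir49}. The related formula $P=Ev/\sqrt{1-v^2}$ for moving
Dirac solitary waves is studied in \cite{Dud14}. Our contribution is to use the
moment in place of the virial identities in the spectral problem. The Jordan
chains themselves are taken from \cite{Com11,BCS15}, and we verify them below.

The result of \cite{BCS15} is Theorem~\ref{theorem-main}. Its proof consists
of Lemmas~\ref{lemma-chains} and~\ref{lemma-moment} and the Fredholm
alternative. Theorem~\ref{theorem-bif} is a supplement on the motion of the
eigenvalues, which \cite{BCS15} discusses informally and numerically.

\section{Main results}

Let $n\ge1$, and let $\alpha^1,\dots,\alpha^n,\beta$ be anticommuting Hermitian
$N\times N$ matrices whose squares are the identity. Put
$D_m=-i\sum_j\alpha^j\p_j+\beta m$ with $m>0$. Let $F\in C^2(\C^N,\R)$ satisfy
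$F(\psi)=o(|\psi|^2)$ as $\psi\to0$ and be invariant under phase changes and
Lorentz boosts:
\begin{equation}\label{inv}
F(e^{sX}\psi)=F(\psi),\qquad s\in\R,\quad X\in\{i,\alpha^1,\dots,\alpha^n\}.
\end{equation}
Define $f$ by $dF(\psi)v=2\Re(v^*f(\psi))$. Its derivative $f'(\psi)$ is a
symmetric $\R$-linear map, and $f(0)=0$, $f'(0)=0$. By \eqref{inv},
$e^{sX^*}f(e^{sX}\psi)=f(\psi)$, and therefore
\begin{equation}\label{inv-f}
f'(\psi)X\psi=-X^*f(\psi).
\end{equation}
The nonlinear Dirac equation is $i\dot\psi=D_m\psi-f(\psi)$. Its energy
density, energy, and charge are
\[
\sH(\psi)=\Re(\psi^*D_m\psi)-F(\psi),\qquad
E=\int\sH(\psi)\,dx,\qquad Q=\int\psi^*\psi\,dx.
\]

\subsection*{The linearized operator}

We consider solitary waves $\phi_\omega(x)e^{-i\omega t}$, with $\omega$ in an
open subset of $(-m,m)$:
\begin{equation}\label{stat}
(D_m-\omega)\phi_\omega=f(\phi_\omega).
\end{equation}
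Each $\phi_\omega$ is a nonzero Schwartz function, and
$\omega\mapsto\phi_\omega$ is $C^1$ into $H^1$ and continuous into $L^\infty$.
We write $\phi=\phi_\omega$, $E=E(\phi_\omega)$, $Q=Q(\phi_\omega)$, and
$Q'=dQ(\phi_\omega)/d\omega$.

We regard $L^2(\R^n,\C^N)$ as a real Hilbert space with
$\langle u,v\rangle=\Re\int u^*v\,dx$. Substituting
$\psi=(\phi+\rho)e^{-i\omega t}$ gives the linearized equation
$\dot\rho=A\rho$, where
\[
A=JL,\qquad J=-i,\qquad L=D_m-\omega-f'(\phi).
\]
The operator $L$ is self-adjoint on $H^1$. It is Fredholm, because
$D_m-\omega$ is invertible and the continuous function $f'(\phi)$ vanishes at
infinity. Thus $\ker A=\ker L$ and
\begin{equation}\label{range}
u\in\Ran A\quad\Longleftrightarrow\quad
\langle u,Jv\rangle=0\ \mbox{ for all }v\in\ker L.
\end{equation}

\subsubsection*{The Jordan chains at the origin}

Below, $1\le j,k\le n$ and $0\le a,b\le n$; repeated indices are not summed
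unless a sum is written. Set
\[
e_0=J\phi,\qquad e_j=\p_j\phi,\qquad
\xi_0=\p_\omega\phi,\qquad
\xi_j=\omega x^jJ\phi-\tfrac12\alpha^j\phi.
\]

\begin{lemma}\label{lemma-chains}
The vectors $e_a$ are linearly independent, $Ae_a=0$, and $A\xi_a=e_a$.
\end{lemma}

\begin{proof}
Differentiating \eqref{stat} gives $L\p_j\phi=0$ and $L\p_\omega\phi=\phi$.
By \eqref{inv-f} and \eqref{stat}, $L(i\phi)=0$ and
\[
L(\alpha^j\phi)=(D_m-\omega)\alpha^j\phi+\alpha^j(D_m-\omega)\phi
=-2i\p_j\phi-2\omega\alpha^j\phi.
\]
Since $[L,x^j]=-i\alpha^j$, we also have $L(ix^j\phi)=\alpha^j\phi$. Hence
$L\xi_j=i\p_j\phi$, that is, $A\xi_j=e_j$.
Finally, if $c_0J\phi+c\cdot\nabla\phi=0$, then $c\cdot\nabla|\phi|^2=0$.
As $\phi$ is nonzero and decays, $c=0$, and then $c_0=0$.
\end{proof}

\subsubsection*{The first moment of the energy}

For a Schwartz function $v$, let $\delta\sH[v]=\p_s|_{s=0}\,\sH(\phi+sv)$.

\begin{lemma}\label{lemma-moment}
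For every Schwartz function $v$,
\begin{equation}\label{moment}
\int x^j\,\delta\sH[v]\,dx=2\langle\xi_j,Jv\rangle.
\end{equation}
Consequently, the matrix $C_{ab}=-2\langle\xi_a,Je_b\rangle$ equals
$\diag(Q',E,\dots,E)$.
\end{lemma}

\begin{proof}
We have $\delta\sH[v]=\Re\big(v^*D_m\phi+\phi^*D_mv-2v^*f(\phi)\big)$.
By the symmetry of $D_m$ and \eqref{stat}, the integral in \eqref{moment} is
\[
\big\langle x^jD_m\phi+D_m(x^j\phi)-2x^jf(\phi),\,v\big\rangle
=\big\langle2\omega x^j\phi-i\alpha^j\phi,\,v\big\rangle
=2\langle i\xi_j,v\rangle=2\langle\xi_j,Jv\rangle.
\]
The density $\sH$ is phase invariant and has no explicit dependence on $x$, so
$\delta\sH[e_0]=0$ and $\delta\sH[e_k]=\p_k\sH(\phi)$. Thus
\[
C_{j0}=0,\qquad C_{jk}=-\int x^j\p_k\sH(\phi)\,dx=\delta_{jk}E.
\]
Since $C_{ab}=2\langle\xi_a,L\xi_b\rangle$ is symmetric, $C_{0j}=0$. Also
$C_{00}=2\langle\p_\omega\phi,\phi\rangle=Q'$.
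\end{proof}

\subsubsection*{The Vakhitov--Kolokolov and energy criteria}

Let $\cN$ be the span of $e_0,\dots,e_n$. We assume that
\begin{equation}\label{K}
\ker L=\cN+\cR,\qquad
\mbox{with $\langle\,\cdot\,,J\,\cdot\,\rangle$ nondegenerate on the subspace $\cR$.}
\end{equation}
The case $\cR=\{0\}$ is allowed. In three dimensions $\cR$ consists of rotation
modes, as we check below. Note that a Jordan chain of length $p+1$ starts at an
eigenvector $e\in\ker A$ exactly when $e\in\Ran A^p$.

\begin{theorem}\label{theorem-main}
Assume \eqref{K}.
\begin{enumerate}
\item $\ker A\cap\Ran A=\cN$. In particular, no Jordan chain of length two
starts at a nonzero vector of $\cR$.
\item The vector $\sum_ac_ae_a$ lies in $\Ran A^2$ if and only if
$c_0Q'=0$ and $c_jE=0$ for all $j$. Thus the Jordan block of the phase mode has
size greater than two if and only if $Q'=0$, and the block of a translation
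mode has size greater than two if and only if $E=0$.
\item The generalized null space of $A$ has dimension $2n+2+\dim\cR$ if
$Q'E\ne0$, and a larger dimension if $Q'E=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma-chains}, $\cN\subset\Ran A$, so \eqref{range} gives
\begin{equation}\label{radical}
\langle e_a,Jv\rangle=0,\qquad v\in\ker L.
\end{equation}
By \eqref{range} and nondegeneracy, $\cR\cap\Ran A=\{0\}$. This proves part~1
and shows that the sum in \eqref{K} is direct.

The solutions of $Au=\sum_ac_ae_a$ are $u=\sum_ac_a\xi_a+v$ with $v\in\ker L$.
By \eqref{range}, such a solution lies in $\Ran A$ if and only if
\[
\langle u,Je_b\rangle=0\ \mbox{ for all }b,
\qquad
\langle u,Jr\rangle=0\ \mbox{ for all }r\in\cR.
\]
By nondegeneracy, the second condition can always be met by a choice of
$v\in\cR$. By \eqref{radical} and Lemma~\ref{lemma-moment}, the first does not
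involve $v$ and reads $c_bC_{bb}=0$. This proves part~2.

Part~3 follows, since $A^p$ induces an isomorphism from
$\ker A^{p+1}/\ker A^p$ onto $\ker A\cap\Ran A^p$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem-main} makes explicit two hypotheses used in
\cite[Section~2]{BCS15}. Lorentz invariance, mentioned in the introduction of
that paper, is needed there for the relation $A\xi_j=e_j$. Solvability is
tested there only against the modes generated by symmetries, so these are taken
to span $\ker L$. We show next that \eqref{K} covers that situation.
\end{remark}

\subsubsection*{Rotation modes}

For $n=1$ there are no rotations. For $n=2$, the rotation mode of the waves
considered in \cite{BCS15} is a multiple of $J\phi$. In both cases one takes
$\cR=\{0\}$.

For $n=3$, the rotation modes are $iM_j\phi$, where the angular momentum
operators $M_j$ are symmetric and satisfy $[M_1,M_2]=iM_3$. In \cite{BCS15},
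$J\phi$ is a linear combination of these modes. After a rotation of the axes,
this means that $M_3\phi=s\phi$ with $s\ne0$; for the standard Ansatz, $s=1/2$.
Let $\cR$ be spanned by $iM_1\phi$ and $iM_2\phi$. Then
\[
2\langle iM_1\phi,J(iM_2\phi)\rangle
=\langle\phi,-i[M_1,M_2]\phi\rangle=sQ\ne0.
\]
So \eqref{K} holds whenever the phase, translation, and rotation modes span
$\ker L$. This completes the proof of the result of \cite{BCS15}.

\subsection*{Bifurcation of eigenvalues from the origin}

Eigenvalues of $A$ are understood as those of its complexification. For the
Soler model, generic bifurcation at a zero of $Q'$ is treated in \cite{Com11}.
The next proof uses a standard reduction to a determinant, followed by a sign
argument of the kind used for Evans functions \cite{PW92}.

\begin{theorem}\label{theorem-bif}
Assume that \eqref{K} holds at $\omega_0$ and that $\dim\ker L$ is constant for
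$\omega$ near $\omega_0$.
\begin{enumerate}
\item If $Q'E\ne0$ at $\omega_0$, then some disc around the origin contains no
nonzero eigenvalue of $A$ for any $\omega$ near $\omega_0$.
\item If $\omega_0$ is an isolated zero of $Q'E$, then $A$ has nonzero
eigenvalues which tend to $0$ as $\omega\to\omega_0$.
\item If $Q'E^n$ has opposite signs on the two sides of $\omega_0$, then on at
least one side $A$ has real eigenvalues $\pm\lambda(\omega)\ne0$ which tend to
$0$ as $\omega\to\omega_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker L$, and let $G=(L+P)^{-1}$.
Since the dimension of the kernel is constant, $P$ is the Riesz projection of
$L$ for a fixed small circle around $0$. Hence $P$ and $G$ are norm continuous
in $\omega$.

For small $\lambda$, the equation $Au=\lambda u$, that is $(L+\lambda J)u=0$,
is equivalent to $u=(L+P+\lambda J)^{-1}Pu$. So $\lambda$ is an eigenvalue if
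and only if
\[
T(\lambda)=P-P(L+P+\lambda J)^{-1}P
\]
is singular on $\ker L$. Since $GP=PG=P$, the Neumann series gives, for
$v,w\in\ker L$,
\begin{equation}\label{T}
\langle T(\lambda)v,w\rangle
=\lambda\langle Jv,w\rangle+\lambda^2\langle GJv,Jw\rangle
-\lambda^3\langle JGJv,GJw\rangle+O(\lambda^4).
\end{equation}
Take the basis of $\ker L$ formed by the $e_a$ and the vectors $Pr_l$, where
$(r_l)$ is a basis of $\cR$ at $\omega_0$. By \eqref{radical}, which holds at
every $\omega$, the first term in \eqref{T} vanishes if $v$ or $w$ is in $\cN$.
From $Je_a=-L\xi_a$ we get $GJe_a=-(1-P)\xi_a$, and so
$\langle GJe_a,Je_b\rangle=C_{ab}/2$.

In the matrix \eqref{T}, divide the rows of the $e_a$ by $\lambda^2$ and the
other rows by $\lambda$. Call the resulting determinant $g(\lambda,\omega)$. It
is jointly continuous, analytic in $\lambda$, and real for real $\lambda$. Its
small nonzero roots are the small nonzero eigenvalues of $A$. At $\lambda=0$
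the matrix is block triangular, so
\[
g(0,\omega)=\kappa(\omega)\,Q'E^n,\qquad
\kappa=2^{-n-1}\det\big(\langle JPr_l,Pr_{l'}\rangle\big),
\]
where $\kappa$ is continuous and nonzero near $\omega_0$. Part~1 follows by
continuity.

Next, $g(\cdot,\omega_0)\not\equiv0$. Indeed, the resolvent set of the
skew-adjoint operator $A_0=J(D_m-\omega_0)$ contains $0$ and is therefore
connected. On this set $K(\lambda)=(A-A_0)(A_0-\lambda)^{-1}$ is compact and
analytic, and $1+K(\lambda)$ is invertible for large real $\lambda$. By the
analytic Fredholm theorem \cite[Theorem~VI.14]{RS80}, such a family is
invertible outside a discrete set. So $0$ is an isolated eigenvalue of $A$.
Part~2 now follows from Hurwitz's theorem.

For part~3, let $\sigma$ be the sign of $g(\varepsilon,\omega_0)$ for small
$\varepsilon>0$. For each such $\varepsilon$, the sign of
$g(\varepsilon,\omega)$ is $\sigma$ when $\omega$ is close enough to
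$\omega_0$. On one side of $\omega_0$ the sign of $g(0,\omega)$ is $-\sigma$,
so there $g(\cdot,\omega)$ has a root $\lambda\in(0,\varepsilon)$. Since
$T(-\lambda)$ is the transpose of $T(\lambda)$, the number $-\lambda$ is an
eigenvalue too.
\end{proof}

\begin{remark}\label{remark-2d}
For even $n$, part~3 does not apply at a simple zero of $E$ with $Q'\ne0$, and
there is a reason. Let $n=2$ and $\cR=\{0\}$. Suppose that $E=0$, $Q'\ne0$, and
$\langle\xi_1,J\xi_2\rangle\ne0$ at $\omega_0$. Divide the matrix \eqref{T} by
$\lambda^2$ and take the Schur complement of its $(0,0)$ entry. The result is
\[
\begin{pmatrix}E/2&\lambda\mu\\-\lambda\mu&E/2\end{pmatrix}+O(\lambda^2),
\qquad
\mu=\langle(1-P)\xi_1,J(1-P)\xi_2\rangle.
\]
The function $\mu$ is continuous, and
$\mu(\omega_0)=\langle\xi_1,J\xi_2\rangle$ by Lemma~\ref{lemma-moment} and
\eqref{radical}. For real $\lambda$, both singular values of the first matrix
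are at least $|\lambda\mu|$. Hence there are no small nonzero real eigenvalues
for $\omega$ near $\omega_0$. By \eqref{moment},
$\langle\xi_1,J\xi_2\rangle$ is proportional to the Poisson bracket of two
boost generators, which in relativistic mechanics is the angular momentum
\cite{Dir49}.
\end{remark}

\section{Applications}

\subsection*{One spatial dimension}

For $n=1$ and $N=2$, a Wronskian argument shows that \eqref{K} always holds
with $\cR=\{0\}$. The equation $Lu=0$ has the form $i\alpha^1u'=B(x)u$ with $B$
symmetric. For $u,w\in\ker L$, the function $\Re(u^*i\alpha^1w)$ is therefore
constant, and it is zero by decay. Thus evaluation at $x=0$ maps $\ker L$
injectively onto an isotropic subspace for a symplectic form on
$\C^2\cong\R^4$. So $\dim\ker L\le2$ and $\ker L=\cN$. In this case
Theorems~\ref{theorem-main} and~\ref{theorem-bif} need no spectral assumption.

\subsection*{Generalized massive Thirring and Gross--Neveu models}

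These one-dimensional models correspond to
\[
F=\frac{\big((\psi^*\psi)^2-(\psi^*\alpha^1\psi)^2\big)^{(k+1)/2}}{k+1}
\qquad\mbox{and}\qquad
F=\frac{|\psi^*\beta\psi|^{k+1}}{k+1},\qquad k>0.
\]
Both functions satisfy \eqref{inv} and are $C^2$ for $k\ge1$. For $k<1$ our
results apply when the profiles take values in a closed cone which meets
$\{F=0\}$ only at the origin. Indeed, a cutoff homogeneous of degree zero makes
$F$ of class $C^2$ without changing it near the cone, and \eqref{inv} was used
only for small $s$ and near the values of $\phi$.

Pairing \eqref{stat} with $\phi$ and using the homogeneity of $F$ gives
\[
E=\omega Q+k\int F(\phi)\,dx.
\]
So $E>0$ for $\omega>0$, as in \cite[Lemma~1]{BCS15}, and at these frequencies
only the Vakhitov--Kolokolov condition can bring eigenvalues to the origin. In
the Thirring model with $k\ne1$, the computations in \cite{BCS15,JKC26} show
$E$ changing sign at a negative frequency. At any such point with $Q'\ne0$,
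Theorem~\ref{theorem-bif} proves that a real pair emerges.

\section{Discussion and conclusions}

The energy enters the spectral problem because it is the rate at which its own
first moment changes under translation. Identity \eqref{moment} expresses this
directly. It uses only the stationary equation and requires no symmetry of the
profile.

In odd dimensions, Theorem~\ref{theorem-bif} proves the birth of a real pair at
every simple zero of $Q'E$, as predicted in \cite{BCS15}. In even dimensions it
does so at simple zeros of $Q'$ where $E\ne0$. Remark~\ref{remark-2d} gives a
condition under which a zero of $E$ in two dimensions produces no real pair; we
have not constructed a solitary wave satisfying it. Our arguments do not
determine on which side of the critical frequency the real pair lies, and they
do not concern instabilities which arise away from the origin.

\end{document}
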